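\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Id}{\mathrm{Id}}

\title[Lyapunov exponent for monotone potentials]
{Positive Lyapunov exponent at all couplings for one-dimensional
Schr\"odinger operators with monotone potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ be irrational and let $f$ be a $1$-periodic function that increases on $[0,1)$ at least linearly. We prove that the Schr\"odinger operator with potential $\lambda f(x+n\alpha)$ has Lyapunov exponent $L(E)$ bounded away from zero, for every $\lambda>0$. This answers a question of Jitomirskaya and Kachkovskiy. If $f$ is also Lipschitz on $[0,1)$, uniform localization follows for all couplings, all phases and all Diophantine $\alpha$. For such $f$, and $\alpha$ with bounded partial quotients, we show that for small $\lambda$
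$$\exp(-C\lambda^{-2})\le\inf_E L(E)\le\exp(-c\lambda^{-2}).$$
The proofs rest on estimates of bounded variation, covariation and distortion that are uniform along the continued fraction scales of $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

We consider the operator on $l^2(\Z)$ given by
\begin{equation}\label{schr}
(H(x)\psi)_n=\psi_{n-1}+\psi_{n+1}+v(x+n\alpha)\psi_n,\qquad v=\lambda f .
\end{equation}
Here $\alpha=[0;a_1,a_2,\cdots]$ is an irrational frequency, $x\in\R/\Z$ is the phase, $\lambda>0$ is the coupling, and $f$ is bounded and $1$-periodic. The function $v$ is called {\em $\gamma$-monotone} if
$$v(y)-v(x)\ge\gamma(y-x),\qquad 0\le x<y<1 .$$
The function $f$ is called {\em Lipschitz monotone} if, for some $0<\gamma_-\le1\le\gamma_+$,
$$\gamma_-(y-x)\le f(y)-f(x)\le\gamma_+(y-x),\qquad 0\le x<y<1 .$$
The basic example is the sawtooth $f(x)=x \bmod 1$. We study the Lyapunov exponent $L(E)$ of \eqref{schr}.

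Such functions jump at the integers. Damanik and Killip (\cite{DK}, 2005) used Kotani theory to show that an isolated jump forces $L(E)>0$ for almost every $E$. A jump alone gives no more than this. For Sturm potentials, Bellissard, Iochum, Scoppola and Testard (\cite{BIST}, 1989) showed that $L$ vanishes on the whole spectrum, which is a null set.

Jitomirskaya and Kachkovskiy (\cite{JK19}, 2019) obtained the following result. In the arXiv version, see Corollary 3.2, Theorems 3.4 and 7.1, Corollary 3.5 and Remark 3.6. Diophantine means $\operatorname{dist}(n\alpha,\Z)\ge cn^{-\tau}$ for some $c,\tau>0$ and all $n\ge1$.

\begin{thmA}
Let $f$ be Lipschitz monotone and $\lambda>0$.

{\rm(1)} $L$ is continuous, its zeros form a null set, and $L(E)\ge\log\frac{\lambda\gamma_-}{4e}$.

{\rm(2)} If $\alpha$ is Diophantine, then $H(x)$ has pure point spectrum for almost every $x$.

{\rm(3)} If $\alpha$ is Diophantine and $\inf_EL(E)>0$, then $H(x)$ is uniformly localized for every $x$. That is, its spectrum is pure point, and there are $C,c>0$ such that each normalized eigenfunction satisfies $|\psi_n|\le Ce^{-c|n-n_0(\psi)|}$ for some $n_0(\psi)$.
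\end{thmA}

By (1), part (3) applies at large coupling. In Remark 3.6 of \cite{JK19} the authors ask whether $\inf_E L(E)>0$ for all $\lambda>0$.

Localization has since been extended to unbounded monotone potentials by Kachkovskiy \cite{Ka}, to the sharp arithmetic range by Jitomirskaya and Kachkovskiy \cite{JK24}, and to potentials with flat pieces by Jitomirskaya, Levi and Stoiber \cite{JLS}. Spectral gaps were studied by Kachkovskiy, Parnovski and Shterenberg \cite{KPS}. At small coupling, the positivity of $L$ available in these works is for almost every energy. To our knowledge the question has stayed open, even for the sawtooth and the golden mean.

In this paper we answer it affirmatively, for every irrational frequency and with no regularity assumption. Let $q_k$ be the denominators of the convergents of $\alpha$. If $v$ is $\gamma$-monotone, $0<\gamma\le1$, we prove that
$$\inf_EL(E)\ge 1/q_k,\qquad k=\lceil C\gamma^{-5}\rceil,$$
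with an absolute constant $C$. We also find the size of the infimum at weak coupling. If $f$ is Lipschitz monotone and $(a_k)$ is bounded, then for small $\lambda$
$$\exp(-C\lambda^{-2})\le\inf_EL(E)\le\exp(-c\lambda^{-2}).$$
In particular the infimum is smaller than every power of $\lambda$.

The use of bounded distortion for the upper bound is suggested by the work of Fan, Liu and Wen \cite{FLW} on the dimension of Sturm spectra. They prove bounded variation, covariation and distortion for the objects of order $k$, with constants independent of $k$, and then compare sums over successive orders along a ladder. Our model has no trace map, and we use these three names for estimates on Weyl functions and transfer matrices instead of trace polynomials. They show that a certain sum must increase by a definite amount on each rung of a ladder. If $L(E)$ were zero, this sum would stay bounded.

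We also use several other known ideas. The inequality in Proposition \ref{kotani} is that of Kotani and Simon \cite{Ko,Si}, with a cubic term retained. Avila and Krikorian \cite{AK15} combined Kotani theory with monotonicity in the phase for continuous cocycles. The use of the hyperbolic metric follows \cite{FHS}, and the Wronskian estimate is of the kind used in \cite{JL}. For the argument of the Green function as a spectral shift, see \cite{GS}. Section 4 uses the renormalization of cocycles (see \cite{AK06}) and the device of conjugating an elliptic iterate to a rotation (see \cite{AFK}).

Section 2 sets up the notation and states the results. Section 3 contains the proofs of the lower bounds, and Section 4 the proof of the upper bound.

\section{Spectral structure}

Put
$$T(x)=\begin{pmatrix}E-v(x)&-1\\1&0\end{pmatrix},\qquad
T_n(x)=T(x+(n-1)\alpha)\cdots T(x),\qquad T_0=\Id .$$
Then $L(E)$ is both the limit and the infimum of $\frac1n\int_0^1\log\|T_n(x)\|dx$. Let $\nu$ be the density of states measure, that is, the limit of the phase-averaged eigenvalue distributions of $H(x)|_{[1,n]}$. Let $N(E)=\nu((-\infty,E])$, a continuous function.

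We need the following standard facts. For (B)--(D) see \cite{DF,DS,Si}.

\begin{itemize}
\item[(A)] Continued fractions.
Let $p_k/q_k$ be the convergents of $\alpha$, and let $\theta_k=q_k\alpha-p_k$, $\theta_{-1}=-1$. The $\theta_k$ alternate in sign, and
$$q_{k+2}\ge2q_k,\qquad \frac1{2q_k}<|\theta_{k-1}|\le\frac1{q_k},\qquad
|\theta_{k-1}|=a_{k+1}|\theta_k|+|\theta_{k+1}| .$$
Also $\operatorname{dist}(n\alpha,\Z)\ge|\theta_{k-1}|$ for $0<|n|<q_k$.

Let $I_k$ be the open interval between $0$ and $\theta_k$. For $k\ge1$ put $\Delta_k=I_{k-1}\cup I_k$, and set $n_k=q_k$ on $I_{k-1}$ and $n_k=q_{k-1}$ on $I_k$. Up to finitely many points, $n_k$ is the first return time to $\Delta_k$ under $x\mapsto x+\alpha$. The intervals $I_{k-1}+j\alpha$ $(0\le j<q_k)$ and $I_k+j\alpha$ $(0\le j<q_{k-1})$ are disjoint, avoid $0$, and have total length one.

\item[(B)] Weyl functions.
Fix $E\in\R$ and let $z=E+i\eps$, $0<\eps\le1$. Let $m_\pm(x)$ be the diagonal entry at $\pm1$ of the resolvent at $z$ of $H(x)|_{\pm[1,\infty)}$. Let $G(x)$ be the diagonal entry at $0$ of $(H(x)-z)^{-1}$. These numbers lie in the upper half-plane $\C_+$, and
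\begin{equation}\label{ric}
m_\pm(x\mp\alpha)=\frac1{v(x)-z-m_\pm(x)},\qquad
G=\frac1{v-z-m_+-m_-}.
\end{equation}

\item[(C)] Formulas of Thouless and Kotani.
Let $\ell(\eps)=\int\log|t-z|\,d\nu(t)$. Then $\ell(0+)=L(E)$, and
$$\ell'(\eps)=\int\frac{\eps\,d\nu(t)}{(t-E)^2+\eps^2}=\int_0^1\im G\,dx,$$
$$\int_0^1\log\Big(1+\frac{\eps}{\im m_\pm}\Big)dx=2\ell(\eps).$$

\item[(D)] Rotation number.
Lift the action of $T(x)$ on the arguments of vectors to a map of $\R$, continuous in $E-v(x)$ and equal to $t\mapsto t+\pi/2$ when $E=v(x)$. For almost every $x$, the resulting lift of $T_n(x)$ moves each point by $n\pi(1-N(E))+o(n)$.
\end{itemize}

For $u,u'\in\C_+$ let $d(u,u')$ be the hyperbolic distance, and let
$$\sigma(u,u')=\frac{|u-u'|}{\sqrt{\im u\,\im u'}}=2\sinh\frac d2,\qquad
\rho(u,u')=\frac{|u-u'|}{|u-\overline{u'}|}=\tanh\frac d2 .$$
All three are invariant under ${\rm SL}(2,\R)$ and under $u\mapsto-\bar u$. The function $\rho$ is a metric, $\rho=\sigma/\sqrt{4+\sigma^2}$, and $2\rho\le d\le\sigma$. Moreover
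\begin{equation}\label{geo}
\begin{gathered}
|\arg u-\arg u'|\le d(u,u'),\\
\sigma(u_1+u_2,u_1'+u_2')\le\max\{\sigma(u_1,u_1'),\sigma(u_2,u_2')\}.
\end{gathered}
\end{equation}
The first inequality holds because $|u|\ge\im u$, and the second by the Cauchy--Schwarz inequality.

We compare the two Weyl functions through
$$P=m_+,\qquad Q=v-E-\overline{m_-},\qquad r=\rho(P,Q),$$
and call $r(x)$ the {\em reflection coefficient}. Define also
$$t_\pm=\frac{\eps}{\im m_\pm+\eps},\qquad w=t_++t_-,\qquad \Phi=w(r+w)^2,$$
and
$$g(\eps)=\frac{\ell(\eps)}{\eps},\qquad D(\eps)=g(\eps)-\ell'(\eps)=-\eps g'(\eps).$$
We call $D$ the {\em defect}. Given a constant $K_0$, the {\em ladder} consists of the intervals
$$[\eps_k,2\eps_k],\qquad \eps_k=K_0/q_k,\qquad k\text{ even},\quad q_k\ge2K_0 .$$
These intervals are its {\em rungs}. They lie in $(0,1]$ and have disjoint interiors.

On the real axis we use the return matrices and the sums
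$$A_k(x)=T_{n_k(x)}(x),\qquad
\Gamma_k(x)=\sum_{0\le j<n_k(x)}T_j(x)^{\mathsf T}T_j(x),\qquad x\in\Delta_k .$$
The matrix $\Gamma_k$ controls the derivative of $A_k$, and it takes the place of the derivative of a generating polynomial in \cite{FLW}. For $B\in{\rm SL}(2,\R)$, which we call a {\em frame}, put
$$Z_k(B)=\int_{\Delta_k}\tr\big(B^{\mathsf T}\Gamma_k(x)B\big)\,dx .$$
Let $R$ be the rotation by $\pi/2$.

We can now state the results. The first two hold for any bounded $v$.

\begin{thm}[Bounded variation]\label{bvar}
For every $x$,
$$|r(x+\alpha)-r(x)|\le w(x)+w(x+\alpha),\qquad w(x)+w(x+\alpha)\ge\eps/2 .$$
Consequently, if $n\eps\ge8$, then $\sum_{j=0}^{n-1}\Phi(x+j\alpha)\ge(r(x)/8)^3$.
\end{thm}

\begin{thm}[Bounded covariation]\label{bco}
Let $u_0,u_0'\in\C_+$. For $0\le j<n$ let
$$u_{j+1}=\frac1{v_j-z-u_j},\qquad u'_{j+1}=\frac1{v'_j-z-u'_j},$$
where $v_j,v_j'$ are real and $|v_j-v_j'|\le\eta\eps$. Put $\sigma_j=\sigma(u_j,u_j')$ and
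$$t_j=\frac{\eps}{\im u_j+\eps},\qquad t'_j=\frac{\eps}{\im u'_j+\eps},\qquad
F=\prod_{j<n}\sqrt{(1-t_j)(1-t_j')}.$$
Then

{\rm(i)} $|\sigma_n-F\sigma_0|\le\eta(1-F)$;

{\rm(ii)} $d(u_n,u_n')\le\eta+\dfrac{4\min\{\sigma_0,1\}}{n\eps}$ if $n\ge2$.
\end{thm}

\begin{thm}[Bounded distortion]\label{bdist}
Let $f$ be Lipschitz monotone and $a_k\le M$ for all $k$. There are $c,C,\lambda_0>0$, depending only on $M$ and $\gamma_+$, with the following property. If $\lambda\le\lambda_0$, $N(E)=1/2$ and $1\le k\le c\lambda^{-2}$, then there is a frame $B_k$ such that $Z_k(B_k)\le4$ and
$$\|B_k^{-1}A_k(x)B_k-R^{n_k(x)}\|\le C\lambda,\qquad x\in\Delta_k .$$
\end{thm}

The next two theorems are the main results.

\begin{thm}[Positivity]\label{pos}
Let $\alpha$ be irrational.

{\rm(i)} If $v$ is $\gamma$-monotone, $0<\gamma\le1$, then $\inf_EL(E)\ge1/q_k$ for all $k\ge C\gamma^{-5}$. Here $C$ is an absolute constant.

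{\rm(ii)} If $f$ is Lipschitz monotone and $0<\lambda\le1$, then $\inf_EL(E)\ge1/q_k$ for all $k\ge C\lambda^{-2}$. Here $C$ depends only on $\gamma_\pm$.
\end{thm}

\begin{thm}[Weak coupling]\label{weak}
Let $f$ be Lipschitz monotone and $a_k\le M$ for all $k$. There are $c,C,\lambda_0>0$, depending only on $M$ and $\gamma_\pm$, such that
$$\exp(-C\lambda^{-2})\le\inf_EL(E)\le\exp(-c\lambda^{-2}),\qquad0<\lambda\le\lambda_0 .$$
\end{thm}

Theorem \ref{pos}(i) with $\gamma=\min\{1,\lambda\gamma_-\}$ and Theorem A(3) give at once

\begin{cor}
Let $f$ be Lipschitz monotone and $\alpha$ Diophantine. Then $H(x)$ is uniformly localized for every $\lambda>0$ and every $x$.
\end{cor}

\noindent{\bf Remark.} Theorem \ref{pos}(i) also holds for unbounded $\gamma$-monotone $v$ on $(0,1)$ with $\log(1+|v|)\in L^1$. Apply it to $\gamma x+\max\{-j,\min\{j,v(x)-\gamma x\}\}$ to get $\frac1n\int\log\|T_n\|\ge1/q_k$ for each $n$. Then let $j\to\infty$, using dominated convergence.

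\section{Bounded variation, bounded covariation, positivity}

Throughout this section $E$ is an arbitrary real number, and no constant depends on it. If $u\in\C_+$ and $\tilde u=1/(a-z-u)$ with $a$ real, then $\im\tilde u\le1/\im u$. Hence
\begin{equation}\label{two}
\min\{\im u,\im\tilde u\}\le1,\qquad
\Big(1+\frac\eps{\im u}\Big)\Big(1+\frac\eps{\im\tilde u}\Big)\ge1+2\eps .
\end{equation}

\begin{proof}[Proof of Theorem \ref{bvar}]
By \eqref{ric}, the isometry $u\mapsto v(x+\alpha)-E-1/u$ sends $P(x)$ to $P(x+\alpha)+i\eps$, and sends $Q(x)+i\eps$ to $Q(x+\alpha)$. Since $\rho(u,u+i\eps)\le\eps/(\im u+\eps)$, we get
$$|r(x+\alpha)-r(x)|\le t_-(x)+t_+(x+\alpha).$$
This gives the first inequality. The second follows from \eqref{two} and $\eps\le1$.

Write $r_j,w_j$ for the values at $x+j\alpha$. If $n\eps\ge8$, then $\sum_{j<n}w_j\ge1$. So there is a first $j^*<n$ with $\sum_{j\le j^*}w_j\ge r_0/4$. If $w_{j^*}\ge r_0/8$, the term $j^*$ alone gives the claim. Otherwise $\sum_{j<j^*}w_j\ge r_0/8$, and $r_j\ge r_0/2$ for $j<j^*$. The sum is then at least $r_0^3/32$.
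\end{proof}

\begin{proof}[Proof of Theorem \ref{bco}]
As $u\mapsto-1/u$ is an isometry,
$$\sigma_{j+1}=\frac{|u_j-u_j'-(v_j-v_j')|}{\sqrt{(\im u_j+\eps)(\im u_j'+\eps)}} .$$
With $F_j=\sqrt{(1-t_j)(1-t_j')}$ this gives
$$|\sigma_{j+1}-F_j\sigma_j|\le\eta\sqrt{t_jt_j'}\le\eta(1-F_j),$$
and (i) follows by induction.

For (ii), suppose first that $v_j=v_j'$ for all $j$. By \eqref{two},
$$F\le(1+2\eps)^{-\lfloor n/2\rfloor}\le2/(n\eps),$$
so $\sigma_n\le2\sigma_0/(n\eps)$. For a bound independent of $\sigma_0$, let $\psi_{-1}=-u_0$, $\psi_0=1$ and $\psi_{j+1}=(z-v_j)\psi_j-\psi_{j-1}$. Define $\psi'$ in the same way from $u_0'$. Then $u_j=-\psi_{j-1}/\psi_j$ and
$$|\psi_{j+1}|^2\im u_{j+1}=|\psi_j|^2\im u_j+\eps|\psi_j|^2 .$$
Thus $|\psi_n|^2\im u_n\ge\eps\|\psi\|^2$, where the norm is that of $l^2[0,n-1]$. The Wronskian $\omega=\psi_{j-1}\psi_j'-\psi_j\psi'_{j-1}$ does not depend on $j$. Summing over $1\le j<n$ gives $(n-1)|\omega|\le2\|\psi\|\|\psi'\|$. Therefore
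$$\sigma_n\le\frac{|\omega|}{\eps\|\psi\|\|\psi'\|}\le\frac4{n\eps}.$$
In general, insert the sequence that starts at $u_0$ and uses $(v_j')$. By (i) it ends within distance $\eta$ of $u_n$. The triangle inequality for $d$ completes the proof.
\end{proof}

The defect bounds the average amount of reflection.

\begin{prop}\label{kotani}
For $0<\eps\le1$ we have $g(\eps)\ge1/4$ and
$$\int_0^1\Phi\,dx\le1536\,\eps D(\eps).$$
In particular $D\ge0$, and $g$ is nonincreasing.
\end{prop}

\begin{proof}
By (C) and \eqref{two}, $4\ell(\eps)\ge\log(1+2\eps)\ge\eps$.

Let $s_\pm=\eps/(\im m_\pm+\eps/2)\ge t_\pm$. Then
$$\log\Big(1+\frac\eps{\im m_\pm}\Big)=\log\frac{1+s_\pm/2}{1-s_\pm/2}\ge s_\pm+\frac{s_\pm^3}{12}.$$
Let $\tilde P=P+i\eps/2$, $\tilde Q=Q+i\eps/2$ and $\tilde r=\rho(\tilde P,\tilde Q)$. We have $1/G=\overline{\tilde Q}-\tilde P$ and $1-\tilde r^2=4|G|^2\im\tilde P\,\im\tilde Q$. Hence
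$$(s_++s_-)(1-\tilde r^2)=4\eps\im G .$$
Integrating both relations and using (C), we obtain
$$\int_0^1\Big((s_++s_-)\tilde r^2+\frac{s_+^3+s_-^3}{12}\Big)dx\le4\ell-4\eps\ell'=4\eps D .$$
Finally $r\le\tilde r+w$, so $\Phi\le2w\tilde r^2+8w^3\le2w\tilde r^2+32(s_+^3+s_-^3)$.
\end{proof}

From now on $v$ is $\gamma$-monotone with $0<\gamma\le1$. For $0<\delta<1$ let $J=[1-\delta,1)$. Call a site $j$ {\em marked} if $x+j\alpha\in J$ modulo one. Let $X$ and $X'$ be the restrictions of $H(x)$ and $H(x+\delta)$ to $[1,n]$. Let $X_\circ$ and $X_\circ'$ be obtained from them by deleting the marked rows and columns. Monotonicity gives
\begin{equation}\label{order}
X_\circ'\ge X_\circ+\gamma\delta .
\end{equation}
The average number of marked sites in $[1,n]$ is $n\delta$. By interlacing and averaging in $x$, we get $N(t+\gamma\delta)\le N(t)+\delta$. This is the Lipschitz continuity of $N$ known from \cite{JK19,JK24}. By (C) it yields $\ell'\le\pi/\gamma$, and so
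\begin{equation}\label{end}
L(E)\ge\eps\big(g(\eps)-\pi/\gamma\big).
\end{equation}
It therefore suffices to make $g$ large. We do so by bounding $D$ from below on each rung.

Let $K_0\ge32$ and let $\eps$ lie in the rung $[\eps_k,2\eps_k]$. Put
$$q=q_k,\qquad\delta=\frac1{2q},\qquad K=q\eps\in[K_0,2K_0].$$
By (A), marked sites are at least $q$ apart. For $x\in J$ let $-j(x)\le-q$ be the last marked site before $0$. For $y\in\{x,x+\delta\}$ let $G^J(y)$ be the diagonal entry at $0$ of the resolvent of $H(y)|_{(-j(x),\infty)}$. Thus
\begin{equation}\label{GJ}
-\frac1{G^J(y)}=z-v(y)+m_+(y)+m_-^J(y)=-\frac1{m_+(y-\alpha)}+m_-^J(y).
\end{equation}
Here $m_-^J(y)$ arises from the point $1/\big(v(y-(j(x)-1)\alpha)-z\big)$ by $j(x)-2\ge q/2$ steps of the recursion \eqref{ric}. Only unmarked sites are involved. Set
$$\Theta(x)=\arg G^J(x+\delta)-\arg G^J(x),\qquad x\in J,$$
with both arguments in $(0,\pi)$.

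\begin{prop}\label{shift}
If $\ell'(\eps)\ge1/8$, then
$$\frac1\delta\int_J\Theta(x)\,dx\ge\frac{\gamma\,\ell'(\eps)}4 .$$
\end{prop}

\begin{proof}
Let $\phi(t)=\arg\frac1{t-z}\in(0,\pi)$ and $\chi(t)=\phi(t)-\phi(t+\gamma\delta)$. The function $-\phi'(t)=\eps/((t-E)^2+\eps^2)$ has total variation $2/\eps$, and its logarithmic derivative is at most $1/\eps$ in modulus. Since $\gamma\delta/\eps\le1/2$,
\begin{equation}\label{chi}
\int\chi\,d\nu\ge\frac{\gamma\delta}2\ell'(\eps),\qquad
\int_\R|\chi'|\le\frac{2\gamma\delta}\eps=\frac\gamma K .
\end{equation}

Let $Y$ be a real symmetric matrix, and let $Y^{(j)}$ be $Y$ without its $j$-th row and column. Then
$$\arg\,(Y-z)^{-1}_{jj}=\tr\phi(Y)-\tr\phi(Y^{(j)}).$$
Indeed, Cramer's rule gives this modulo $2\pi$, and interlacing shows that the right side lies in $(0,\pi)$. Interlacing and \eqref{chi} also give $|\tr\chi(Y)-\tr\chi(Y^{(j)})|\le\gamma/K$.

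Delete the marked sites of $X$ and $X'$ one at a time, from left to right. For a marked site $j$, let $\Theta_{j,n}(x)$ be the argument produced by its deletion for $X'$, minus the one produced for $X$. As $\phi$ is decreasing, \eqref{order} gives
\begin{align*}
\tr\phi(X)-\tr\phi(X')+\sum_{j\text{ marked}}\Theta_{j,n}(x)
&=\tr\phi(X_\circ)-\tr\phi(X_\circ')\ge\tr\chi(X_\circ)\\
&\ge\tr\chi(X)-\frac\gamma K\,\#\{\text{marked sites}\}.
\end{align*}
Integrate over $x\in\R/\Z$ and divide by $n$. The first two terms cancel, by translation invariance of Lebesgue measure. For $x\in J$, the number $\Theta_{j,n}(x-j\alpha)$ is bounded by $\pi$ and tends to $\Theta(x)$ as $j$ and $n-j$ tend to infinity. Letting $n\to\infty$, we get
$$\int_J\Theta\,dx\ge\gamma\delta\Big(\frac{\ell'(\eps)}2-\frac1K\Big).$$
Since $1/K\le1/32\le\ell'(\eps)/4$, the proposition follows.
\end{proof}

\begin{prop}\label{gen}
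Let $K_0=2^{10}/\gamma$. There is an absolute constant $c>0$ such that $D(\eps)\ge c\gamma^4$ on every rung.
\end{prop}

\begin{proof}
If $\ell'(\eps)<1/8$, then $D\ge1/8$. So suppose that $\ell'(\eps)\ge1/8$. Then the mean of $\Theta$ over $J$ is at least $\gamma/32$.

Let $x\in J$, $y\in\{x,x+\delta\}$ and $Q^J=v(y)-E-\overline{m_-^J(y)}$. Theorem \ref{bco}(ii) with $\eta=0$ gives $\rho(Q(y),Q^J)\le4/K$. Since $1/G^J(y)=\overline{Q^J}-P(y)-i\eps$,
$$|\cos\arg G^J(y)|\le\rho(P(y),Q^J)\le r(y)+4/K .$$
Using $|t-\pi/2|\le2|\cos t|$ on $(0,\pi)$, we get
$$\Theta(x)\le2r(x)+2r(x+\delta)+16/K .$$
As $16/K\le\gamma/64$, the mean of $r$ is at least $\gamma/256$ on one of the arcs $J$ and $J+\delta$.

The translates of this arc by $j\alpha$, $0\le j<q$, are disjoint. Theorem \ref{bvar} and Jensen's inequality give $\int_0^1\Phi\ge\delta(\gamma/2048)^3$. Since $\delta/\eps\ge1/(4K_0)$, Proposition \ref{kotani} completes the proof.
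\end{proof}

For Lipschitz $f$, bounded covariation shows that the reflection created at a marked site lasts longer. This leads to the sharp power of $\lambda$.

\begin{prop}\label{lip}
Let $f$ be Lipschitz monotone and $0<\lambda\le1$. There are $K_0$ and $c>0$, depending only on $\gamma_\pm$, such that on every rung
$$D(\eps)\ge c\kappa^2,\qquad\kappa=\min\{\lambda g(\eps),1\}.$$
\end{prop}

\begin{proof}
If $\ell'<g/2$, then $D\ge1/8$. So suppose that $\ell'\ge g/2\ge1/8$. Note that $\kappa\ge\lambda/4$. At unmarked sites the potentials of $H(x)$ and $H(x+\delta)$ differ by at most $\eta\eps$, where
$$\eta=\lambda\gamma_+\delta/\eps\le2\gamma_+\kappa/K .$$
Put $\sigma_\pm(x)=\sigma(m_\pm(x),m_\pm(x+\delta))$. For $x\in J$ put
$$S(x)=\min\big\{1,\ \max\{\sigma_-(x+\alpha),\sigma_+(x-\alpha)\}\big\}.$$

{\em Step 1. $S$ is large on average.}
The starting points of the recursions for $m_-^J(x)$ and $m_-^J(x+\delta)$ satisfy $\sigma\le\eta$. By Theorem \ref{bco}(i), so do the end points. Then \eqref{GJ} and \eqref{geo} give $\Theta(x)\le\max\{\sigma_+(x-\alpha),\eta\}$. Since also $\Theta\le\pi$, we have $\Theta\le\pi S+\eta$.

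By Proposition \ref{shift} with $\gamma=\lambda\gamma_-$, the mean of $\Theta$ over $J$ is at least $\gamma_-\kappa/8$. For large $K_0$ the mean of $S$ is therefore at least $\gamma_-\kappa/32$, and
\begin{equation}\label{S2}
\int_JS^2dx\ge\delta(\gamma_-\kappa/32)^2 .
\end{equation}

{\em Step 2. Good points.}
Let $x^+$ and $x^-$ be the first forward and backward returns of $x\in J$ to $J$. Call $x$ {\em good} if
$$\eta+\frac8K\big(S(x^+)+S(x^-)\big)\le\frac{S(x)}{40}.$$
The maps $x\mapsto x^\pm$ preserve Lebesgue measure on $J$. So the integral of $S^2$ over the remaining points is at most $CK^{-2}(\delta\kappa^2+\int_JS^2)$, with $C$ depending only on $\gamma_+$. By \eqref{S2}, for large $K_0$,
\begin{equation}\label{good}
\int_{\rm good}S^2dx\ge\frac\delta2(\gamma_-\kappa/32)^2 .
\end{equation}

{\em Step 3. Each good point produces reflection.}
Let $x$ be good. Write $S=S(x)$, $x_n=x+n\alpha$ and $x_n'=x_n+\delta$. We claim that, with an absolute constant $c_1>0$,
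\begin{equation}\label{claim}
\sum_{|n|\le q/3}\big(\Phi(x_n)+\Phi(x_n')\big)\ge c_1S^2 .
\end{equation}
The functions $r$ and $w$ are symmetric in $m_+$ and $m_-$. After reflecting the lattice if necessary, we may therefore assume that $\sigma_-(x_1)\ge S$.

Let $W_n=w(x_n)+w(x_n')$. By Theorem \ref{bvar}, for large $K_0$ there is a first $n^*\le q/3$ with $W_1+\dots+W_{n^*}\ge1/2$. If $W_{n^*}\ge1/4$, the term $n^*$ in \eqref{claim} is at least $8^{-3}$, and the claim holds. Otherwise
\begin{equation}\label{W}
1/4\le W_1+\dots+W_{n^*-1}<1/2 .
\end{equation}

Fix $1\le n<n^*$. Apply Theorem \ref{bco}(i) to $m_-$ on the unmarked sites $1,\dots,n-1$. By \eqref{W} we have $F\ge1/2$, so $\sigma_-(x_n)\ge S/2-\eta$. By \eqref{W} again, $\im m_->\eps$ at $x_n$ and at $x_n'$. Since the site $n$ is unmarked,
$$\sigma(Q(x_n),Q(x_n'))\ge S/2-2\eta\ge9S/20 .$$
Hence $\rho(Q(x_n),Q(x_n'))\ge S/5$.

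On the other hand, $m_+(x_n)$ arises from $m_+(x^+-\alpha)$ by at least $q/2$ steps through unmarked sites. Theorem \ref{bco}(ii) gives
$$\rho(P(x_n),P(x_n'))\le\frac12\Big(\eta+\frac{8S(x^+)}K\Big)\le\frac S{80}.$$
By the triangle inequality, $r(x_n)+r(x_n')\ge S/6$.

Name the two phases $y,y'$ so that $w(y)\ge w(y')$. If $r(y)\ge S/12$, then $\Phi(y)\ge\frac12W_n(S/12)^2$. If not, then $r(y')\ge S/12$, and both $\rho(Q(y),P(y))$ and $\rho(P(y),P(y'))$ are at most $1/12$. When $\rho\le1/12$, the imaginary parts differ by a factor of at most $13/11$. Thus $w(y)\le3t_+(y')\le3w(y')$, and $\Phi(y')\ge\frac14W_n(S/12)^2$. Summing over $1\le n<n^*$ and using \eqref{W}, we get \eqref{claim}.

{\em Step 4. Integration.}
The arcs $J+n\alpha$, $|n|\le q/3$, are disjoint, and so are their translates by $\delta$. Integrating \eqref{claim} over the good points and using \eqref{good}, we obtain $\int_0^1\Phi\ge c\delta\kappa^2$. Since $\delta/\eps\ge1/(4K_0)$, Proposition \ref{kotani} completes the proof.
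\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
By \eqref{end}, it suffices to find a rung with $g(\eps_k)\ge1+\pi/\gamma$. Then $L(E)\ge\eps_k\ge1/q_k$, and the same bound holds for all larger $k$. Recall that $g\ge1/4$, that $g$ is nonincreasing, and that
$$g(\eps_k)-g(2\eps_k)=\int_{\eps_k}^{2\eps_k}D(\eps)\frac{d\eps}\eps .$$
By (A), the first rung has index $O(\log K_0)$.

(i) By Proposition \ref{gen}, each rung increases $g$ by at least $c\gamma^4$. So $C\gamma^{-5}$ rungs suffice.

(ii) Here $\gamma=\lambda\gamma_-$. By Proposition \ref{lip}, once $g\ge b$, each further rung increases $g$ by at least $c\min\{\lambda b,1\}^2$. So $g$ passes from $b$ to $2b$ within $1+C(\lambda^{-2}b^{-1}+b)$ rungs. Sum this over $b=2^j/4\le1+\pi/\gamma$, $j\ge0$. The total is at most $C\lambda^{-2}$.
\end{proof}

\section{Bounded distortion, weak coupling}

In this section $f$ is Lipschitz monotone, $a_k\le M$ and $N(E)=1/2$. After a shift of the energy we may assume $f(0)=0$, so that $0\le v\le\lambda\gamma_+$. Comparison with the free operator gives $0\le E\le\lambda\gamma_+$. Hence
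$$T(x)=R+O(\lambda).$$
Implied constants depend only on $M$ and $\gamma_+$, never on $k$. We write $O_*(\cdot)$ when they depend only on $\gamma_+$. The coupling is small throughout.

To work {\em in the frame $B$} means to replace a transfer matrix $A$ by $B^{-1}AB$, and a sum $\Gamma$ by $B^{\mathsf T}\Gamma B$. We write $\Gamma^0=\Gamma-\frac12(\tr\Gamma)\Id$.

By (A), $A_k$ and $\Gamma_k$ are Lipschitz on each of $I_{k-1}$ and $I_k$. Extend $A_k$ by continuity to the outer endpoints $\theta_{k-1}$ and $\theta_k$. For $k\ge0$, let $U_k$ be the limit of $T_{q_k}(x)$ as $x\to0$ in $I_{k-1}$. The two one-sided limits of $A_k$ at $0$ are then $U_k$ and $U_{k-1}$.

The two one-sided limits of $T_{q_k+q_{k-1}}$ at $0$ differ only in their first factor, and $T(0-)^{-1}T(0+)$ is unipotent. Therefore
\begin{equation}\label{comm}
A_k(\theta_{k-1})\,U_{k-1}=A_k(\theta_k)\,U_k\,\Pi_k,\qquad\Pi_k\text{ unipotent}.
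\end{equation}
This relation replaces the trace map invariant of the Sturm case.

\begin{prop}\label{var}
Suppose that $Z_k(B)\le8$. Let $x,y$ lie in the same interval $I\in\{I_{k-1},I_k\}$. Then, in the frame $B$,
$$A_k(x)^{-1}A_k(y)=\Id+O_*(\lambda),\qquad
\Gamma_k(y)=\Gamma_k(x)+O_*(\lambda)\tr\Gamma_k(x).$$
\end{prop}

\begin{proof}
Let $X_j(x)=T_j(x)B$ and $h=\sum_{j<n_k}\tr X_j^{\mathsf T}X_j$. For $n\le n_k$, almost everywhere on $I$,
$$X_n^{-1}X_n'=\sum_{j<n}v'(x+j\alpha)\,X_j^{-1}\begin{pmatrix}0&0\\1&0\end{pmatrix}X_j .$$
Thus $\|X_n^{-1}X_n'\|\le\lambda\gamma_+h$. It follows that $|h'|$ and $\|(B^{\mathsf T}\Gamma_kB)'\|$ are at most $2\lambda\gamma_+h^2$. In particular $1/h$ has Lipschitz constant $2\lambda\gamma_+$.

Since $\int_Ih\le8$, we have $1/h\ge|I|/8$ at some point. So if $\lambda\gamma_+\le1/32$, then $h\le16/|I|$ on all of $I$. Hence $\int_I\lambda\gamma_+h\le16\lambda\gamma_+$, and both assertions follow by integrating the differential inequalities.
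\end{proof}

Fix a constant $C_1$, to be specified in the proof of Proposition \ref{next}. Call a sequence of frames $B_1=\Id,B_2,\dots,B_k$ {\em admissible} if, for $1\le j\le k$,
\begin{equation}\label{adm}
Z_j(B_j)\le4,\qquad\|B_j^{-1}U_iB_j\|\le1+C_1\lambda\quad(i=j-1,j).
\end{equation}
The constants in $O(\cdot)$ may depend on $C_1$. Those in $O_*(\cdot)$ do not.

\begin{prop}\label{rot}
For an admissible sequence and $1\le j\le k$,
$$B_j^{-1}A_j(x)B_j=R^{n_j(x)}+O(\lambda),\qquad x\in\Delta_j .$$
\end{prop}

\begin{proof}
Use the lifts in (D). Write the translation number of the lift of $U_i$ as $q_i\pi/2+\beta_i$. It does not depend on the frame, and $\beta_0=O(\lambda)$.

A lift of a matrix of norm $1+O(\lambda)$ is uniformly within $O(\lambda)$ of the translation by its translation number. Work in the frame $B_j$. By \eqref{adm} and Proposition \ref{var}, the lift of $A_j(x)$ moves every point by $q_j\pi/2+\beta_j+O(\lambda)$ if $x\in I_{j-1}$. It moves every point by $q_{j-1}\pi/2+\beta_{j-1}+O(\lambda)$ if $x\in I_j$.

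An orbit visits these two intervals with frequencies $|\theta_{j-1}|$ and $|\theta_j|$, and $q_j|\theta_{j-1}|+q_{j-1}|\theta_j|=1$. By (D) the rotation number is $\pi/2$. Hence
$$|\theta_{j-1}|\beta_j+|\theta_j|\beta_{j-1}=O(\lambda)|\theta_{j-1}| .$$
By (A), $|\theta_j|/|\theta_{j-1}|\le(M+1)/(M+2)$. So $\beta_j=O(\lambda)$ uniformly in $j\le k$, which proves the proposition.
\end{proof}

We next express $Z_{k+1}$ through $\Gamma_k$. For $l>k$ and $x\in\Delta_l$, outside a finite set,
\begin{equation}\label{sum}
\Gamma_l(x)=\sum_{\substack{0\le n<n_l(x)\\x+n\alpha\in\Delta_k}}
T_n(x)^{\mathsf T}\,\Gamma_k(x+n\alpha)\,T_n(x).
\end{equation}
The sum has at most $(M+1)^{l-k}$ terms, and each $T_n(x)$ in it is a product of at most that many matrices $A_k$. Almost every $y\in\Delta_k$ is uniquely of the form $x+n\alpha$ with $x\in\Delta_{k+1}$ and $0\le n<n_{k+1}(x)$. So for every frame $B$,
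\begin{equation}\label{mass}
Z_{k+1}(B)=\int_{\Delta_k}\tr\big(B(y)^{\mathsf T}\Gamma_k(y)B(y)\big)dy,\qquad B(y)=T_n(x)B .
\end{equation}

\begin{prop}\label{next}
There is $C_1=C_1(M,\gamma_+)$ such that the following holds for small $\lambda$. The one-term sequence $B_1$ is admissible. If $B_1,\dots,B_k$ is admissible, then there is a frame $B_{k+1}$ with
\begin{equation}\label{close}
B_k^{-1}B_{k+1}=\Id+O(\lambda)
\end{equation}
and $\|B_{k+1}^{-1}U_iB_{k+1}\|\le1+C_1\lambda$ for $i=k,k+1$.
\end{prop}

\begin{proof}
Since $q_1\le M$, we have $Z_1(\Id)=2+O(\lambda)$ and $\|U_0\|,\|U_1\|\le1+C_0\lambda$, where $C_0=C_0(M,\gamma_+)$. So $B_1$ is admissible if $C_1\ge C_0$.

By Proposition \ref{rot}, in the frame $B_k$ we have $U_i=R^{q_i}+O(\lambda)$ for $i=k,k+1$. At least one of $q_k,q_{k+1}$ is odd. Call the corresponding matrix $U$, and the other one $W$. Then $U=\pm R+O(\lambda)$ is conjugate to a rotation by a matrix $\Id+O(\lambda)$. This defines $B_{k+1}$ satisfying \eqref{close}.

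Now work in the frame $B_{k+1}$. Here $U$ is a rotation by an angle $\vartheta$ with $|\sin\vartheta|\ge1/2$. Write $W=R'e^Y$, where $R'$ is a rotation and $Y$ is symmetric and traceless. We know that $\|Y\|=O(\lambda)$. We must improve this to a bound that does not involve $C_1$.

By \eqref{mass} and Proposition \ref{rot}, $Z_{k+1}(B_{k+1})\le4+O(\lambda)\le8$. So Proposition \ref{var} applies at order $k+1$. Since $\|U\|,\|W\|\le2$, relation \eqref{comm} gives, for one choice of the sign,
\begin{align*}
\Pi_{k+1}^{\pm1}&=W^{-1}U^{-1}WU+O_*(\lambda)=e^{-Y}U^{-1}e^YU+O_*(\lambda)\\
&=\Id+(U^{-1}YU-Y)+O_*(\lambda+\|Y\|^2).
\end{align*}
The matrix $U^{-1}YU-Y$ is symmetric. So the antisymmetric part of $\Pi_{k+1}^{\pm1}-\Id$ is $O_*(\lambda+\|Y\|^2)$. But $\Pi_{k+1}^{\pm1}-\Id$ is nilpotent, and the symmetric and antisymmetric parts of a real nilpotent $2\times2$ matrix have equal norms. Therefore
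$$\|Y\|\le2|\sin\vartheta|\,\|Y\|=\|U^{-1}YU-Y\|\le C_*(\lambda+\|Y\|^2),$$
where $C_*$ depends only on $\gamma_+$.

Take $C_1=\max\{C_0,4C_*\}$. For small $\lambda$ we have $\|Y\|^2\le\lambda$. Hence $\|W\|=e^{\|Y\|}\le e^{2C_*\lambda}\le1+C_1\lambda$.
\end{proof}

It remains to keep $Z_k(B_k)$ below $4$. The estimates so far allow it to grow by a factor $1+O(\lambda)$ at each order. The next proposition shows that the first order term cancels.

\begin{prop}\label{second}
Let $B_1,\dots,B_k$ be an admissible sequence produced by Proposition \ref{next}, and let $B_{k+1}$ be the next frame. Then
$$Z_{k+1}(B_{k+1})\le\big(1+O(\lambda^2)\big)Z_k(B_k).$$
\end{prop}

\begin{proof}
For $j\le k$ let $\tau_j$ be the supremum over $\Delta_j$ of $\|\Gamma_j^0\|/\tr\Gamma_j$, computed in the frame $B_j$. We first show that $\tau_j=O(\lambda)$.

There is $s=s(M)$ such that, for all $j$ and $x$, the points $x+n\alpha$ with $0\le n<q_{j+s-1}$ visit each of $I_{j-1}$ and $I_j$ both at an even time and at an odd time. To see this, note that by (A) we have $\operatorname{dist}(2n\alpha,\Z)\ge c(M)/n$ for $n\ge1$. So $2\alpha$ has partial quotients bounded in terms of $M$, and any $n$ consecutive points of an orbit of $x\mapsto x+2\alpha$ are $C(M)/n$-dense. Both intervals are longer than $1/(2q_{j+1})$, while $q_{j+s-1}\ge2^{\lfloor s/2\rfloor-1}q_{j+1}$. So a large $s$ works.

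For $j\le s$ the products involved have bounded length, and $B_j=\Id+O(\lambda)$. Thus $\tau_j=O(\lambda)$.

Let $j+s\le k$, and consider the sum \eqref{sum} that expresses $\Gamma_{j+s}(x)$ through $\Gamma_j$, in the frame $B_j$. By Proposition \ref{rot}, $T_n(x)=R^n+O(\lambda)$ in each term. By Proposition \ref{var}, on each of the two intervals we may replace $\Gamma_j$ by its value at one point, with relative error $O(\lambda)$. Also $(R^n)^{\mathsf T}\Gamma^0R^n=(-1)^n\Gamma^0$.

Suppose that an interval is visited $b$ times, so $b\le(M+1)^s$. Both signs occur, so the sum of $(-1)^n$ over these visits has modulus at most $b-2\le(1-c)b$, where $c=2(M+1)^{-s}$. The traces add without cancellation. By \eqref{close}, passing to the frame $B_{j+s}$ costs a further relative error $O(\lambda)$. Therefore
$$\tau_{j+s}\le(1-c)\tau_j+O(\lambda),$$
and $\tau_j=O(\lambda)$ uniformly in $j\le k$.

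Now use \eqref{mass} with $B=B_{k+1}$. By Proposition \ref{rot} and \eqref{close}, the matrix $X=B_k^{-1}B(y)$ has norm $1+O(\lambda)$. So $XX^{\mathsf T}=e^Y$, where $Y$ is symmetric and traceless and $\|Y\|=O(\lambda)$. With $\Gamma=B_k^{\mathsf T}\Gamma_k(y)B_k$, the integrand is
$$\tr(e^Y\Gamma)=\tr\Gamma+\tr(Y\Gamma^0)+O(\lambda^2)\tr\Gamma
=\big(1+O(\lambda\tau_k+\lambda^2)\big)\tr\Gamma .$$
Integration over $\Delta_k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bdist}]
For small $\lambda$ we have $Z_1(B_1)\le3$. Construct frames by Proposition \ref{next}. As long as $B_1,\dots,B_k$ is admissible, Proposition \ref{second} gives
$$Z_{k+1}(B_{k+1})\le3(1+C\lambda^2)^k .$$
This is at most $4$ if $k\le c\lambda^{-2}$, and then $B_1,\dots,B_{k+1}$ is admissible too. Proposition \ref{rot} gives the stated estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
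The lower bound follows from Theorem \ref{pos}(ii) and $q_k\le(M+1)^k$.

Since $N$ is continuous, there is $E$ with $N(E)=1/2$. Take $k=\lfloor c\lambda^{-2}\rfloor$ in Theorem \ref{bdist}. Cut a typical orbit at its visits to $\Delta_k$, which have frequency $|\Delta_k|\le2/q_k$. This gives
$$L(E)\le\frac2{q_k}\sup_{x\in\Delta_k}\log\|B_k^{-1}A_k(x)B_k\|\le\frac{2C\lambda}{q_k}.$$
As $q_k\ge2^{(k-1)/2}$, the upper bound follows.
\end{proof}

\end{document}
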